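\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Sharp bounds for cooperative colorings of forests and star forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{cooperative coloring} of a family of graphs on a common vertex set is a cover of that set by independent sets, one from each graph. Bradshaw constructed $m$ star forests of maximum degree $(e+o(1))(m-1)!$ with no cooperative coloring. We prove that the least possible maximum degree is $\frac{1+o(1)}{e\log m}\max_r r^{m-r}$. This gives the number of star forests of maximum degree $d$ needed to guarantee a cooperative coloring exactly for almost all $d$, and to within $1$ for all large $d$. For arbitrary forests, we show that the corresponding number is
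\[\frac{\log d}{\log\log d-2\log\log\log d-1+o(1)},\]
and that it exceeds the number for star forests by $\Omega(\log d/(\log\log d)^4)$.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, graphs are finite, logarithms are natural unless a base is shown, and $[m]=\{1,\dots,m\}$. Let $G_1,\dots,G_m$ be graphs with the same vertex set $V$. A \emph{cooperative coloring} of this family consists of an independent set of each $G_i$, chosen so that the $m$ sets cover $V$. Equivalently, it is a map $\sigma:V\to[m]$ such that no edge of $G_i$ has both ends colored $i$. If the graphs are allowed to have different vertex sets, and $v$ may receive the color $i$ only when $v\in V(G_i)$, then such a map is a \emph{cooperative list coloring}.

For a graph class $\mathcal H$, let $m_{\mathcal H}(d)$ be the least $m$ such that any $m$ graphs of $\mathcal H$ with a common vertex set and maximum degree at most $d$ have a cooperative coloring. This parameter is due to Aharoni, Berger, Chudnovsky, Havet, and Jiang \cite{ABCHJ}. Its list version $\ell_{\mathcal H}(d)$, due to Bradshaw \cite{Bradshaw}, is the least $m$ such that a family of graphs of $\mathcal H$ of maximum degree at most $d$ has a cooperative list coloring whenever each vertex lies in at least $m$ of the graphs. Clearly $m_{\mathcal H}(d)\le\ell_{\mathcal H}(d)$. For the class of all graphs and $d\ge2$, both parameters are at least $d+2$ by a construction of Aharoni, Holzman, Howard, and Spr\"ussel \cite{AHHS}. They are at most $2d$ by a theorem of Haxell \cite{Haxell}, and at most $d+o(d)$ by a theorem of Loh and Sudakov \cite{LS}.

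We write $\mathcal F$ for the class of forests and $\mathcal S$ for the class of star forests. For these classes, it is known that
\begin{equation}\label{eqn:known}
(1+o(1))\frac{\log d}{\log\log d}\le m_{\mathcal S}(d)\le m_{\mathcal F}(d)\le\ell_{\mathcal F}(d)\le(1+o(1))\log_{4/3}d.
\end{equation}
The upper bound comes from \cite{ABCHJ}, and Bradshaw and Masa\v r\'ik \cite{BM} extended it, up to a constant factor, to graphs of bounded degeneracy. The lower bound is the main theorem of Bradshaw \cite{Bradshaw}, who constructed $m$ star forests of maximum degree $(e+o(1))(m-1)!$ with no cooperative coloring. In more precise terms, his construction gives
\[m_{\mathcal S}(d)\ge\frac{\log d}{\log\log d-\log\log\log d-1+o(1)}.\]
He also proved that $\ell_{\mathcal S}(d)\le(1+o(1))\frac{\log d}{\log\log d}$, and he left the growth rates of $m_{\mathcal F}(d)$ and $\ell_{\mathcal F}(d)$ open. For small degrees, the values $m_{\mathcal F}(3)=4$ and $m_{\mathcal F}(4)=5$ were found in \cite{BLXZ} and \cite{BLZ}, respectively.

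In this paper, we first determine the degree threshold for star forests. We define
\[f(m)=\max_{r\in[m]}r^{m-r},\qquad \tau(m)=\frac{f(m)}{e\log m},\qquad M(d)=\min\{m\ge2:\tau(m)>d\}.\]
We will show that the least maximum degree of $m$ star forests with no cooperative coloring is $(1+o(1))\tau(m)$, and that the list problem has the same threshold (Theorems \ref{thm:starLB} and \ref{thm:starUB}). This is smaller than the degree in \cite{Bradshaw} by a factor of $((1+o(1))\log m)^m$. It follows that
\begin{equation}\label{eqn:exact}
m_{\mathcal S}(d)=\ell_{\mathcal S}(d)=M(d)
\end{equation}
for all $d$ outside a set of density zero, and that both parameters are within $1$ of $M(d)$ for all large $d$.

It is then natural to ask whether $M(d)$ is also the answer for arbitrary forests, at least up to an additive constant. We will show that it is not, and we will bound the difference from both sides (Theorems \ref{thm:forestLB} and \ref{thm:forestUB}). Namely, for some constant $c_0>0$ and all large $d$,
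\begin{equation}\label{eqn:gap}
M(d)+\frac{c_0\log d}{(\log\log d)^4}\le m_{\mathcal F}(d)\le\ell_{\mathcal F}(d)\le M(d)+\frac{5\log d\,\sqrt{\log\log\log d}}{(\log\log d)^{5/2}}.
\end{equation}
In particular, each of $m_{\mathcal S}(d)$, $\ell_{\mathcal S}(d)$, $m_{\mathcal F}(d)$, and $\ell_{\mathcal F}(d)$ has the form
\begin{equation}\label{eqn:three}
\frac{\log d}{\log\log d-2\log\log\log d-1+o(1)}.
\end{equation}

\section{A lower bound for $m_{\mathcal S}(d)$}
We begin with some estimates for $f$. Unless we are discussing functions of $d$, asymptotics are with respect to $m$, which we always assume to be large.

The function $\phi(y)=(m-y)\log y$ on $[1,m]$ satisfies $\phi''(y)=-m/y^2-1/y$. Its maximum is attained at the number $\rho$ with $\rho(1+\log\rho)=m$, and $\rho=(1+o(1))m/\log m$. By concavity, the maximum defining $f(m)$ is attained at an integer within $1$ of $\rho$, so $\log f(m)=\phi(\rho)-o(1)$. Taylor's theorem now gives
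\begin{equation}\label{eqn:taylor}
y^{m-y}\le2f(m)\exp\left(-\frac{m(y-\rho)^2}{2\max\{y,\rho\}^2}\right)\qquad(1\le y\le m).
\end{equation}
Moreover, $\phi(\rho)=m\log\rho-m+\rho$, and $f(m+1)/f(m)$ lies between the maximizing integers for $m$ and for $m+1$. Hence,
\begin{equation}\label{eqn:growth}
\log f(m)=m(\log m-\log\log m-1+o(1)),\qquad\frac{f(m+1)}{f(m)}=(1+o(1))\frac m{\log m}.
\end{equation}

Both of our constructions use the following framework. A \emph{window} of \emph{length} $s$ is a sequence $(S_1,\dots,S_s)$ of pairwise disjoint subsets of $[m]$, each of size $1$ or $2$. A color is \emph{free} if it lies in no $S_j$. To \emph{split} a window, we partition its free colors into sets of size $1$ or $2$, and we form the following sequences:
\begin{enumerate}
\item[(a)] the sequence $(P,S_1,\dots,S_s)$, for each part $P$ of the partition;
\item[(b)] the sequence $(\{i\},S_1,\dots,S_{j-1},S_j\setminus\{i\},S_{j+1},\dots,S_s)$, for each $S_j$ of size $2$ and each $i\in S_j$.
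\end{enumerate}
These are windows of length $s+1$ whose first terms are pairwise disjoint. A window of length $m$ yields no sequences.

A \emph{window tree} is a finite rooted tree with a window at each vertex, subject to two rules. First, the root has the empty window. Second, the children of each vertex correspond bijectively to the sequences obtained by splitting its window, and each child receives either its whole sequence or that sequence without the last term. A child that receives its whole sequence is \emph{promoted}. We write $s(v)$ for the length of the window at $v$, which is at most the depth of $v$.

A window tree defines graphs $F_1,\dots,F_m$ on its vertex set: if $v$ has the window $(S_1,\dots,S_s)$ and $i\in S_j$, then we join $v$ to its $j$th ancestor in $F_i$. For a vertex $w$, we let $\lambda(w)$ be the number of descendants $v$ of $w$, possibly equal to $w$, whose distance from $w$ is less than $s(v)$.

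\begin{lemma}\label{lem:window}
The graphs $F_1,\dots,F_m$ defined by a window tree are forests of maximum degree at most $1+\max_w\lambda(w)$, and they have no cooperative coloring. If all windows consist of singletons, then they are star forests.
\end{lemma}
\begin{proof}
Every edge of $F_i$ joins a vertex to one of its ancestors, and each vertex has at most one $F_i$-neighbor among its ancestors. A deepest vertex of a cycle would have two, so $F_i$ is a forest.

Suppose that $v$ is joined in $F_i$ to its $j$th ancestor $u$, and let $w$ be the child of $u$ on the path to $v$. The $j$th set of the window at $v$ is contained in the first set of the window at $w$, so the latter contains $i$. Thus $w$ is determined by $u$ and $i$. As $v$ has distance $j-1<s(v)$ from $w$, the degree bound follows. If all windows consist of singletons, then $i$ is free at $u$, so $u$ has no $F_i$-neighbor among its ancestors. In this case $F_i$ is a star forest.

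Finally, suppose that $\sigma$ is a cooperative coloring. Call a vertex $v$ with window $(S_1,\dots,S_s)$ \emph{consistent} if its $j$th ancestor has a color in $S_j$ for every $j\le s$. The root is consistent. Let $v$ be a consistent vertex, and let $i=\sigma(v)$. If $i$ is free, then the child given by (a) with $i\in P$ is consistent. If $i\in S_j$, then the $j$th ancestor of $v$ is adjacent to $v$ in $F_i$, so its color lies in $S_j\setminus\{i\}$. Then $|S_j|=2$, and the child given by (b) for $i$ is consistent. Hence every consistent vertex has a consistent child, which is impossible in a finite tree.
\end{proof}

Bradshaw's construction \cite{Bradshaw} is the window tree in which all sets are singletons and every child is promoted. We obtain smaller degrees by promoting rarely. The idea of constraining only the last few steps of each path in a carefully unbalanced tree comes from the unsatisfiable formulas of Gebauer \cite{Gebauer} and of Gebauer, Szab\'o, and Tardos \cite{GST}.

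\begin{theorem}\label{thm:starLB}
There exist $m$ star forests on a common vertex set that have maximum degree at most $(1+o(1))\tau(m)$ and no cooperative coloring.
\end{theorem}
\begin{proof}
Let $0=t_0<t_1<\dots<t_{m^2}=N$ be the sequence whose first $m$ consecutive differences equal $m$, whose next $m$ differences equal $m-1$, and so on, the last $m$ differences being $1$. Let $\mathcal T=\{t_1,\dots,t_{m^2-1}\}$.

We build a window tree using only singletons, so that each vertex $v$ has $m-s(v)$ children. Each vertex has a \emph{clock}. The root and the promoted vertices have clock $0$, and the clock of any other vertex is one more than that of its parent. At a vertex $v$ with $s(v)<m$, we promote exactly one child if the clock of $v$ lies in $\mathcal T$, all children if the clock equals $N$, and no child otherwise. No clock exceeds $N$, so the tree is finite. By Lemma \ref{lem:window}, it remains to bound $\lambda$.

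Fix a vertex $w$ with clock $t$, and write $s=s(w)$ and $r=m-s$. We may assume that $r\ge1$. Promoted vertices on a downward path are more than $m$ steps apart, so every vertex $v$ counted by $\lambda(w)$ has $s(v)\le s+1$. Therefore,
\begin{equation}\label{eqn:lambda}
\lambda(w)\le\sum_{j=0}^{s-1}r^j+\mu,
\end{equation}
where $\mu\le r^s$ is the number of descendants at distance $s$ from $w$ whose windows have length $s+1$. If $|r-\rho|\ge m^{2/3}$, then (\ref{eqn:taylor}) gives $\lambda(w)\le mr^s\le2mf(m)e^{-m^{1/3}/2}=o(\tau(m))$. We may thus assume that $|r-\rho|<m^{2/3}$. Then $K=s/r$ satisfies $K=(1+o(1))\log m$, and the sum in (\ref{eqn:lambda}) is at most $2r^{s-1}=o(r^s/K)$.

The path from $w$ to a vertex counted by $\mu$ has exactly one promoted vertex after $w$. Suppose that this vertex has distance $j+1$ from $w$, so that $0\le j<s$ and $t+j\in\mathcal T\cup\{N\}$. Let $a_j=|\mathcal T\cap[t,t+j)|$. If $t+j=N$, then $a_j=j$, and the number of such paths is $r(r-1)^{s-1}=O(r^se^{-K})=o(r^s/K)$. If $t+j\in\mathcal T$, then with $k=s-1-j$, the number of such paths is
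\begin{equation}\label{eqn:paths}
r^{j-a_j}(r-1)^{a_j+k}\le r^{s-1}e^{-(a_j+k)/r}.
\end{equation}

The interval $I=[t,\min\{t+s-1,N\}]$ has length less than $m$. Hence there is an integer $g\ge1$ such that each interval $[t_{i-1},t_i]$ meeting $I$ has length $g$ or $g+1$. Any $g+1$ consecutive integers of $I$ include some $t_i$. Allowing for $t_0\notin\mathcal T$, we get $a_j\ge j/(g+1)-2$, and so
\[a_j+k\ge\frac s{g+1}+\frac{gk}{g+1}-3.\]
The values of $k$ that occur in (\ref{eqn:paths}) are nonnegative and differ pairwise by at least $g$. Using $1/(1-e^{-y})\le1+1/y$ for $y>0$, we see that the sum of the terms (\ref{eqn:paths}) is at most
\[e^{3/r}r^{s-1}e^{-K/(g+1)}\sum_{l\ge0}\exp\left(-\frac{lg^2}{(g+1)r}\right)\le e^{3/r}\left(r^{s-1}+r^s\,\frac{g+1}{g^2}e^{-K/(g+1)}\right).\]
If $g<\sqrt K$, then $\frac{g+1}{g^2}e^{-K/(g+1)}=o(1/K)$. If $g\ge\sqrt K$, then the inequality $ye^{-Ky}\le1/(eK)$, with $y=1/(g+1)$, bounds the same quantity by $(1+1/g)^2/(eK)=(1+o(1))/(eK)$. Since $r^s\le f(m)$, we conclude that $\lambda(w)\le(1+o(1))r^s/(eK)\le(1+o(1))\tau(m)$.
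\end{proof}

\section{A lower bound for $m_{\mathcal F}(d)$}
In the previous construction, the largest degrees arise when the window length is near $m-\rho$. Sets of size $2$ allow us to hurry through this range. By using one child for two colors, we postpone a branching until step (b) is applied to that pair. If we keep many pairs in each window, then we save a large factor once, and we can spend this saving on a run of consecutive promotions.

\begin{theorem}\label{thm:forestLB}
There is a constant $c>0$ such that for all large $m$, there exist $m$ forests on a common vertex set that have maximum degree at most $f(m)\exp(-cm/\log^2m)$ and no cooperative coloring.
\end{theorem}
\begin{proof}
We set
\[x=\left\lfloor\frac\rho{200\log m}\right\rfloor,\quad r_+=\lceil\rho\rceil+x,\quad r_-=\lfloor\rho\rfloor-x,\quad k=r_+-r_-,\quad Q=\left\lfloor\frac\rho{20}\right\rfloor,\quad\Delta=\frac{mx^2}{3\rho^2}.\]
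Then $\Delta=\Theta(m/\log^2m)$. With $B=2f(m)e^{-\Delta}$, inequality (\ref{eqn:taylor}) gives
\begin{equation}\label{eqn:slack}
r^{m-r}\le B\qquad\text{whenever }1\le r\le r_-\text{ or }r_+\le r\le m.
\end{equation}

Let $r_0,r_1,\dots$ be the nonincreasing sequence that runs through $m,m-1,\dots,0$, where $0$ and the values strictly between $r_-$ and $r_+$ appear once and every other value appears $2m$ times. Let $s_t=m-r_t$. Let $t_1$ be the last index with $r_{t_1}=r_+$, and let $t_0=t_1-Q$.

We build a window tree in which all windows at depth $t$ have length $s_t$; this determines which vertices are promoted. Let $q(v)$ be the number of sets of size $2$ in the window at $v$. If $v$ has depth at least $t_0$ and $q(v)<Q$, then we partition the free colors at $v$ into pairs, with at most one singleton left over. Otherwise, we partition them into singletons. A vertex $v$ at depth $t$ therefore satisfies
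\begin{equation}\label{eqn:q}
q(v)\le\min\{Q,\max\{t-t_0,0\}\}.
\end{equation}

Fix a vertex $w$ at depth $t$ with $r_t\ge1$. Let $N_j$ be the number of descendants $v$ at distance $j$ from $w$, let $W_j$ be the sum of $2^{q(v)}$ over these descendants, and let $R_j=r_tr_{t+1}\cdots r_{t+j-1}$. Consider a vertex whose window has length $m-r$ and contains $q$ pairs. It has $r-q$ free colors, and deleting the last term of a sequence creates no pair. Hence the sum of $2^{q(v)}$ over its children $v$ is at most $(r-q)2^q+2q\cdot2^{q-1}=r2^q$, whichever partition is used. It follows that
\begin{equation}\label{eqn:crude}
N_j\le W_j\le2^{q(w)}R_j.
\end{equation}
Suppose in addition that this vertex has depth at least $t_0$ and that $r\ge\rho/2$, so $Q\le r/10$. If $q<Q$, then it has at most $(r-q+1)/2+2q\le3r/4$ children. If $q=Q$, then it has $r+Q\le3r/4+r$ children. At most $2^{-Q}W_l$ descendants at distance $l$ from $w$ have $Q$ pairs. Thus, whenever $t+l\ge t_0$ and $r_{t+l}\ge\rho/2$, we have
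\[\frac{N_{l+1}}{R_{l+1}}\le\frac34\cdot\frac{N_l}{R_l}+2^{q(w)-Q}.\]
For $l_0=\max\{t_0-t,0\}$ we have $N_{l_0}=R_{l_0}$, and therefore
\begin{equation}\label{eqn:fine}
N_j\le\left((3/4)^{j-l_0}+4\cdot2^{q(w)-Q}\right)R_j\qquad\text{if }j\ge l_0\text{ and }r_{t+j}\ge\rho/2.
\end{equation}

Now, $\lambda(w)$ is the sum of $N_j$ over all $j$ with $j<s_{t+j}$. Every such $j$ is less than $m$, and we claim that it satisfies $N_j\le5Be^{k^2/r_-}$. There are four cases.

\emph{Case 1: $t\le t_0$ and $t+j\le t_1$.} Here $q(w)=0$ and $s_{t+j}\le s_t+1$, so $j\le s_t$. By (\ref{eqn:crude}) and (\ref{eqn:slack}), $N_j\le r_t^{s_t}\le B$.

\emph{Case 2: $t\le t_0$ and $t+j>t_1$.} Since $j<m$, we have $r_t=r_+$ and $r_{t+j}\ge r_-$, so $j<m-r_-$. Also, $q(w)=0$ and $j-l_0>Q$. By (\ref{eqn:fine}) and (\ref{eqn:slack}),
\[N_j\le5(3/4)^Qr_+^{m-r_-}\le5(3/4)^Qm^kB\le5B,\]
where the last step uses $k\log m=(\frac1{100}+o(1))\rho$ and $\frac1{20}\log\frac43>\frac1{100}$.

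\emph{Case 3: $t>t_0$ and $r_t>r_-$.} Again $r_{t+j}\ge r_-$ and $j<m-r_-$. Let $i=\min\{j,\max\{t_1-t,0\}\}$. By (\ref{eqn:q}), $q(w)\le Q-i$, so (\ref{eqn:fine}) gives $N_j\le5(3/4)^iR_j$. At most $i+k$ factors of $R_j$ exceed $r_-$, and none exceeds $r_+$. As $r_+/r_-\le4/3$, we obtain
\[N_j\le5(3/4)^i(r_+/r_-)^{i+k}r_-^{m-r_-}\le5Be^{k^2/r_-}.\]

\emph{Case 4: $r_t\le r_-$.} Here $s_{t+j}\le s_t+1$, so $j\le s_t$ and $R_j\le r_t^{s_t}$. If $r_t\ge\rho/2+1$, then (\ref{eqn:fine}) and (\ref{eqn:slack}) give $N_j\le5B$. Otherwise, (\ref{eqn:crude}) and (\ref{eqn:taylor}) give $N_j\le2^{Q+1}f(m)e^{-m/9}\le B$.

This proves the claim. Since $k^2/r_-=O(m/\log^3m)=o(\Delta)$, Lemma \ref{lem:window} gives forests with no cooperative coloring and with maximum degree at most $1+5mBe^{k^2/r_-}\le f(m)e^{-\Delta/2}$.
\end{proof}

\section{An upper bound on $\ell_{\mathcal S}(d)$}
In this section, we show that Theorem \ref{thm:starLB} is asymptotically sharp. We use the Lov\'asz Local Lemma \cite{EL} in the following two standard forms; see \cite[Chapter 5]{AS}.

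\begin{lemma}\label{lem:LLL}
Consider a finite set of independent random variables and a finite family of bad events, where each event $E$ is determined by a nonempty set of the variables, called its \emph{support}. Write $E\sim E'$ if $E$ and $E'$ are different members of the family with intersecting supports. With positive probability no bad event occurs, provided that one of the following holds.
\begin{enumerate}
\item[(i)] Each event $E$ has probability at most $p$ and satisfies $E\sim E'$ for at most $D$ events $E'$, where $ep(D+1)\le1$.
\item[(ii)] There are numbers $x_E\in[0,1)$ such that $\Pr(E)\le x_E\prod_{E'\sim E}(1-x_{E'})$ for every $E$.
\end{enumerate}
\end{lemma}

As in \cite{Bradshaw}, we first color star centers at random and then color the remaining vertices as leaves. To obtain a sharp bound, we let a vertex take part in the first stage even when it is the center of only a few stars.

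\begin{theorem}\label{thm:starUB}
Let $\epsilon>0$ be fixed. If $m$ is large and $d\le(1-\epsilon)\tau(m)$, then $\ell_{\mathcal S}(d)\le m$.
\end{theorem}
\begin{proof}
Consider a family of star forests $F_i$ of maximum degree at most $d$. After deleting vertices from some forests, we may assume that each vertex lies in exactly $m$ of them. We designate a center in each component, including the components with one vertex, and we call the other vertices leaves. Let $r=(1+o(1))m/\log m$ be an integer with $r^{m-r}=f(m)$.

Let $a(v)$ be the number of colors $i$ for which $v$ is a center in $F_i$, and fix a set $C(v)$ of $\min\{a(v),r\}$ of these colors. Independently of all other vertices, $v$ picks at most one color, each color of $C(v)$ being picked with probability exactly $1/r$. For a vertex $v$ with $a(v)<r$, let $E_v$ be the event that $v$ picks no color and that, for each $F_i$ in which $v$ is a leaf, the center adjacent to $v$ picks $i$. If no event $E_v$ occurs, then each uncolored vertex can take a color $i$ for which it is a leaf and its center has not picked $i$. The result is a cooperative list coloring.

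We discard the events of probability zero. For a remaining event $E_v$, the $m-a(v)$ centers involved are distinct. Writing $a(v)=r-j$ with $j\ge1$, we obtain
\[\Pr(E_v)=\frac jr\cdot r^{-(m-r+j)}\le\frac1{r^2f(m)}.\]
The support of $E_v$ consists of the choices of at most $m+1$ vertices. A vertex $u$ is involved as a center only through colors of $C(u)$, so its choice lies in at most $rd+1$ supports. Since
\[\frac{e(m+1)(rd+1)}{r^2f(m)}\le1-\epsilon+o(1),\]
Lemma \ref{lem:LLL}(i) completes the proof.
\end{proof}

\begin{corollary}\label{cor:star}
For all large $d$, we have $M(d)-1\le m_{\mathcal S}(d)\le\ell_{\mathcal S}(d)\le M(d)+1$. Moreover, (\ref{eqn:exact}) holds for all $d$ outside a set of natural density zero.
\end{corollary}
\begin{proof}
By Theorems \ref{thm:starLB} and \ref{thm:starUB}, there is a positive sequence $\epsilon_m\to0$ such that, for large $m$, we have $\ell_{\mathcal S}(d)\le m$ when $d\le(1-\epsilon_m)\tau(m)$, and $m_{\mathcal S}(d)>m$ when $d\ge(1+\epsilon_m)\tau(m)$. For $M=M(d)$ we have $\tau(M-1)\le d<\tau(M)$, and $\tau(m+1)/\tau(m)\to\infty$ by (\ref{eqn:growth}). Taking $m=M+1$ and $m=M-2$ gives the first statement. Taking $m=M$ and $m=M-1$ gives (\ref{eqn:exact}), unless $|d-\tau(m)|<\epsilon_m\tau(m)$ for some $m$. These exceptional integers have density zero, because $\epsilon_m\to0$ and $\tau(m+1)/\tau(m)\to\infty$.
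\end{proof}

\section{An exposure lemma and an upper bound on $\ell_{\mathcal F}(d)$}
In this section, we prove the following theorem.

\begin{theorem}\label{thm:forestUB}
Let $\eta=\sqrt{\log\log m/\log m}$. If $m$ is large and $d\le f(m)e^{-3\eta m}$, then $\ell_{\mathcal F}(d)\le m$.
\end{theorem}

We will color the vertices greedily, each vertex taking the first available color in its own random ranking. The difficulty is that the color of a vertex may depend on rankings arbitrarily far away, while a bad event that looks $h$ steps away costs a factor of about $d^h$ in the Local Lemma. We will show that any failure of the greedy procedure has a witness unlikely enough to pay for its depth. For this purpose, we need a weighted form of the Local Lemma.

\begin{lemma}\label{lem:load}
In the setting of Lemma \ref{lem:LLL}, let $0<\epsilon\le1$. Define the \emph{weight} of an event $E$ with a support of size $k$ to be $\Pr(E)e^{\epsilon k}$, and define the \emph{load} of a variable to be the total weight of the events whose supports contain it. If every load is at most $\epsilon/2$, then with positive probability no bad event occurs.
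\end{lemma}
\begin{proof}
Let $x_E\le1/2$ be the weight of $E$. Since $1-x\ge e^{-2x}$ on $[0,1/2]$, an event $E$ with a support of size $k$ satisfies $\prod_{E'\sim E}(1-x_{E'})\ge e^{-\epsilon k}$. Hence Lemma \ref{lem:LLL}(ii) applies.
\end{proof}

For the rest of the proof, we fix $1\le d\le f(m)e^{-3\eta m}$ and a family of forests $F_i$ of maximum degree at most $d$. As before, we may assume that each vertex lies in exactly $m$ of the forests. Let $r=(1+o(1))m/\log m$ be an integer with $r^{m-r}=f(m)$, and set
\[b=\left\lceil\frac m{\log^2m}\right\rceil,\quad\Lambda=\lceil\log^4m\rceil,\quad T=\lceil\log^7m\rceil,\quad n=m-r-3b,\quad N=2m+\lceil50\eta^2m\rceil.\]

A \emph{slot} is a pair $(v,i)$ with $v\in V(F_i)$, and $v$ is its \emph{owner}. Slots $(u,i)$ and $(v,i)$ are adjacent when $uv\in E(F_i)$, and there are no other adjacencies. The slots form a forest, and we root each of its components. Our aim is to choose one slot of each vertex so that no two chosen slots are adjacent.

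Each slot has at most one parent. Hence every nonempty vertex set $U$ contains a vertex whose slots have, in total, at most $m$ children with owners in $U$. By repeatedly removing such a vertex and placing it last among those that remain, we order the vertices so that the slots of each vertex have, in total, at most $m$ children with earlier owners.

Let $\Gamma(v)$ be the set of slots that are adjacent to a slot of $v$ and have an owner earlier than $v$. Each member of $\Gamma(v)$ is adjacent to exactly one slot of $v$. Let $C(v)\subseteq\Gamma(v)$ consist of those members that are children of slots of $v$. Then $|C(v)|\le m$ and $|\Gamma(v)|\le2m$, and each slot belongs to at most one set $C(v)$. If a slot $z$ of $v$ has a parent in $\Gamma(v)$, then we denote this parent by $p(z)$; otherwise, $p(z)$ is undefined.

A \emph{step} leads from a vertex $v$ to the owner of a slot in $\Gamma(v)$. At most $2m$ steps leave any vertex, and at most $md$ steps enter it. By (\ref{eqn:growth}), $2md\le m^m$. Thus,
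\begin{equation}\label{eqn:reach}
\text{a given vertex can be reached within $h$ steps from at most $(2md)^h\le m^{mh}$ vertices.}
\end{equation}

Now, each vertex independently chooses a uniformly random ranking of its $m$ slots. Its top $T$ slots are \emph{preferred}. The preferred slots play the role of the random color inventories in \cite{ABCHJ,BKZ}, although a vertex will sometimes have to use another slot. Any $k$ given distinct slots are all preferred with probability at most $(T/m)^k$.

Let $X$ be a set of slots with distinct owners. We say that a slot is \emph{above} $X$ if its owner also owns a slot $x\in X$ and ranks it higher than $x$. We define
\[Z(X)=X\cup\{p(z):z\text{ is above }X\text{ and }p(z)\text{ is defined}\}.\]
We call $X$ \emph{feasible} if $p(z)$ is defined for every slot $z$ above $X$, and each owner of a slot of $X$ has at least $r$ slots $z$ for which $p(z)$ is undefined or lies outside $Z(X)$. Both $Z(X)$ and the feasibility of $X$ are determined by the rankings of the owners of the slots of $X$. Our exposure lemma is the following.

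\begin{lemma}\label{lem:exposure}
Let $X$ be a set of $n$ slots with distinct owners. The probability that $X$ is feasible and $|Z(X)|\le N+b$ is at most $r^{-n}e^{(2+o(1))\eta m}$.
\end{lemma}
\begin{proof}
Write $X=\{x_1,\dots,x_n\}$ so that the respective owners $u_1,\dots,u_n$ are in increasing order, and expose their rankings in this order. Let $Z_0=\emptyset$ and $Z_i=Z(\{x_1,\dots,x_i\})$. All slots of $Z_{i-1}$ have owners earlier than $u_i$, so $x_i\notin Z_{i-1}$. Let $U_i$ be the set of slots $z$ of $u_i$ for which $p(z)$ is undefined or lies outside $Z_{i-1}$. This set is known before the ranking of $u_i$ is exposed. Distinct slots of $u_i$ have distinct parents, so $|U_i|\ge m-|Z_{i-1}|$.

Let $J_i$ be the position of $x_i$ in the ranking of $u_i$ restricted to $U_i\cup\{x_i\}$. Given the previously exposed rankings, $J_i$ is uniform on a set of size $|U_i\cup\{x_i\}|$. If $X$ is feasible, then $|U_i|\ge r$, and $Z_i\setminus Z_{i-1}$ consists of $x_i$ and the parents of the slots of $U_i$ ranked higher than $x_i$. In that case $|Z_i|-|Z_{i-1}|=J_i$.

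Fix integers $0=k_0<k_1<\dots<k_n\le N+b$. If $X$ is feasible and $|Z_i|=k_i$ for all $i$, then for each $i$ we have both $|U_i|\ge\max\{r,m-k_i\}$ and $J_i=k_i-k_{i-1}$. Given the previously exposed rankings, these two conditions hold together with probability at most $\omega(k_i)/r$, where $\omega(k)=r/\max\{r,m-k\}$. Summing over all sequences, we see that the probability in the lemma is at most
\[r^{-n}\sum_{1\le k_1<\dots<k_n\le N+b}\ \prod_{i=1}^n\omega(k_i)\le r^{-n}\eta^n\prod_{k=1}^{N+b}\left(1+\frac{\omega(k)}\eta\right).\]
We have $\sum_{1\le k<m-r}\omega(k)\le r\log(m/r)=(1+o(1))\eta^2m$, so the factors with $k<m-r$ contribute at most $e^{(1+o(1))\eta m}$. The other factors equal $1+1/\eta$, and their number is $N+b-m+r+1=n+O(\eta^2m)$. The probability is therefore at most
\[r^{-n}(1+\eta)^n(1+1/\eta)^{O(\eta^2m)}e^{(1+o(1))\eta m}\le r^{-n}e^{(2+o(1))\eta m}.\qedhere\]
\end{proof}

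\begin{proof}[Proof of Theorem \ref{thm:forestUB}]
We apply Lemma \ref{lem:load} to the rankings with $\epsilon=1/\log m$, and we identify each ranking with its vertex. We define six types of bad events, and we show that each type contributes $o(\epsilon)$ to every load.

\smallskip
\emph{Type 1.} For each vertex $v$ and each $x\in C(v)$, it is bad if $x$ and its parent are both preferred.

\emph{Type 2.} For each vertex $v$ and each set of $b$ slots of $C(v)$, it is bad if all these slots are preferred.

\smallskip
A vertex lies in the supports of at most $2m$ events of Type 1, which contribute at most $2m(eT/m)^2=o(\epsilon)$ to its load. It owns a slot of $C(v)$ for at most $m$ vertices $v$, so Type 2 contributes at most $m\binom mb(eT/m)^b\le m(e^2T/b)^b=o(\epsilon)$.

For the next two types, a \emph{$0$-set for $v$} is a set of $b$ vertices that can each be reached from $v$ in one or two steps. An \emph{$(h+1)$-set for $v$} is a set of $2^{h+1}b$ vertices that can all be reached in one step from a single $h$-set for $v$. With $k=2^hb$, the number of $h$-sets for $v$ is at most
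\[(5m^2)^b\prod_{j=1}^h\binom{2^jbm}{2^jb}\le(5m^2)^b(em)^{2k}\le m^{5k}.\]
We define the following events for each vertex $v$, each $h\ge0$, and each $h$-set $W$ for $v$, where $k=|W|=2^hb$.

\smallskip
\emph{Type 3.} Let $Y\subseteq\bigcup_{u\in W}\Gamma(u)$ be a set of size at most $2\Lambda k$ such that every $u\in W$ has at least $r$ slots with no neighbor in $Y\cap\Gamma(u)$. For each such $Y$, it is bad if every preferred slot of every $u\in W$ has a neighbor in $Y\cap\Gamma(u)$.

\emph{Type 4.} Consider a matching of $\Lambda k$ edges, each of which joins a slot of some $u\in W$ to a slot of $\Gamma(u)$. For each such matching, it is bad if all of its $2\Lambda k$ ends are preferred.

\smallskip
An event of Type 3 has support $W$ and probability at most $(1-r/m)^{Tk}$. As $|\bigcup_{u\in W}\Gamma(u)|\le2mk$, there are at most $(em/\Lambda)^{2\Lambda k}\le m^{2\Lambda k}$ choices of $Y$. For a given $W$, the events of Type 3 thus have total weight at most
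\[\exp\big(k(1+2\Lambda\log m-Tr/m)\big)\le e^{-\Lambda k},\]
since $Tr/m=(1+o(1))\log^6m$. The events of Type 4 for $W$ have total weight at most
\[\binom{2mk}{\Lambda k}\left(\frac{eT}m\right)^{2\Lambda k}\le\left(\frac{2e^3T^2}{\Lambda m}\right)^{\Lambda k}\le e^{-\Lambda k}.\]
All these supports lie within $h+3$ steps of $v$, and $m(h+3)\le3\cdot2^hm\le3k\log^2m$. By (\ref{eqn:reach}), Types 3 and 4 contribute to each load at most
\[\sum_{h\ge0}2\exp\big(2^hb\,(3\log^3m+5\log m-\Lambda)\big)=o(\epsilon).\]

For the last two types, a \emph{parent set for $v$} is a set of $n$ slots with distinct owners, each of the form $p(z)$ for a slot $z$ of $v$. There are at most $\binom mn$ parent sets for $v$. We define the following events for each vertex $v$ and each parent set $X$ for $v$. We write $O_X$ for the set of owners of the slots of $X$.

\smallskip
\emph{Type 5.} It is bad if $X$ is feasible and $|Z(X)|\le N+b$.

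\emph{Type 6.} Let $\pi$ be an assignment of rankings to $O_X$ under which all slots of $X$ are preferred, and consider the set $Z(X)$ determined by $\pi$. Let $Z'\subseteq Z(X)$ consist of $N-n$ slots with owners outside $O_X$. For each such pair $(\pi,Z')$, it is bad if $O_X$ receives the rankings $\pi$ and all slots of $Z'$ are preferred.

\smallskip
The support $O_X$ of an event of Type 5 lies one step from $v$. We have $\binom mn=e^{O(\eta^2m)}$ and $r^{-n}=r^{3b}/f(m)=e^{O(m/\log m)}/f(m)$. By Lemma \ref{lem:exposure}, Type 5 contributes to each load at most
\[md\binom mne^{\epsilon m}r^{-n}e^{(2+o(1))\eta m}=\frac d{f(m)}e^{(2+o(1))\eta m}=o(\epsilon).\]
For Type 6, the probabilities of the assignments $\pi$ sum to $(T/m)^n$. Each $\pi$ gives $|Z(X)|\le mT$, and $N-n\ge m$, so there are at most $\binom{mT}{N-n}\le(eT)^{N-n}$ choices of $Z'$. Each support has at most $N$ vertices. The events of Type 6 for $v$ thus have total weight at most
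\[2^me^N(eT)^{N-n}(T/m)^N\le(15T^2/m)^N.\]
Their supports lie within two steps of $v$. By (\ref{eqn:reach}), Type 6 contributes to each load at most
\[m^{2m}(15T^2/m)^N\le\exp\big(-50m\log\log m+3m\log(15T^2)\big)=o(\epsilon),\]
since $3\log(15T^2)=(42+o(1))\log\log m$.

By Lemma \ref{lem:load}, we may fix rankings for which no bad event occurs. We now process the vertices in order. A slot of $v$ is \emph{blocked} if it is adjacent to a chosen slot of $\Gamma(v)$, and $v$ chooses its highest-ranked unblocked slot. It suffices to show that every vertex has at least $r$ unblocked slots when it is processed. Suppose not, and let $v$ be the first vertex with fewer. We call an earlier vertex \emph{unlucky} if its chosen slot is not preferred. We claim that
\begin{equation}\label{eqn:unlucky}
\text{fewer than $b$ unlucky vertices can be reached from $v$ in one or two steps.}
\end{equation}

Otherwise, some $0$-set for $v$ consists of unlucky vertices. As the vertex set is finite, there is a largest $h$ for which some $h$-set $W$ for $v$ consists of unlucky vertices. Let $k=|W|$. Every preferred slot of every $u\in W$ is blocked, so we may assign to it a chosen neighbor in $\Gamma(u)$. Let $Y$ be the set of assigned neighbors. Each $u\in W$ has at least $r$ unblocked slots, and these have no neighbor in $Y\cap\Gamma(u)$. As no event of Type 3 occurs, $|Y|>2\Lambda k$. Next, we join each slot of $Y$ to one slot to which it was assigned. These edges form a matching, because a chosen slot is never blocked. As no event of Type 4 occurs, fewer than $\Lambda k$ slots of $Y$ are preferred. Hence more than $\Lambda k\ge2k$ slots of $Y$ have unlucky owners. These owners are distinct, since each vertex chooses only one slot, and any $2k$ of them form an $(h+1)$-set for $v$. This contradiction proves (\ref{eqn:unlucky}).

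Since more than $m-r$ slots of $v$ are blocked, $\Gamma(v)$ contains more than $m-r$ chosen slots. We discard some of them in three rounds. First, we discard those that are not preferred, of which there are fewer than $b$ by (\ref{eqn:unlucky}). Second, we discard the remaining ones that lie in $C(v)$, of which there are fewer than $b$ because no event of Type 2 occurs. Third, we discard each slot whose owner $u$ has the property that $C(u)$ contains a chosen slot that is not preferred. This removes fewer than $b$ slots, by (\ref{eqn:unlucky}) and the disjointness of the sets $C(u)$. At least $n$ slots remain. Hence there is a parent set $X$ for $v$ consisting of remaining slots, all of which are chosen and preferred.

Let $z$ be a slot above $X$, and let $u$ be its owner. Then $z$ is preferred, and it is blocked by a chosen slot $y\in\Gamma(u)$. If $y$ were a child of $z$, then $y$ would be preferred by the third round, and an event of Type 1 would occur. Therefore $y=p(z)$. In particular, all slots of $Z(X)$ are chosen. As each vertex of $O_X$ has at least $r$ unblocked slots, it follows that $X$ is feasible.

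No event of Type 5 occurs, so $|Z(X)|>N+b$. The slots of $Z(X)$ have distinct owners, all within two steps of $v$. By (\ref{eqn:unlucky}), $Z(X)\setminus X$ contains $N-n$ preferred slots, and their owners lie outside $O_X$. Thus an event of Type 6 occurs, and this contradiction completes the proof.
\end{proof}

\begin{corollary}\label{cor:forest}
There is a constant $c_0>0$ such that (\ref{eqn:gap}) holds for all large $d$. Moreover, each of $m_{\mathcal S}(d)$, $\ell_{\mathcal S}(d)$, $m_{\mathcal F}(d)$, and $\ell_{\mathcal F}(d)$ has the form (\ref{eqn:three}).
\end{corollary}
\begin{proof}
Write $M=M(d)$. By (\ref{eqn:growth}), $\log d=M(\log M-\log\log M-1+o(1))$. It follows that $M=(1+o(1))\log d/\log\log d$ and $\log M=\log\log d-\log\log\log d+o(1)$. Substituting this back shows that $M$ has the form (\ref{eqn:three}). Also by (\ref{eqn:growth}), for $0\le k=o(M)$ we have
\[\log f(M+k)=\log d+(1+o(1))k\log M+O(\log M).\]
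For $k=\lfloor cM/(2\log^3M)\rfloor$, Theorem \ref{thm:forestLB} therefore gives $m_{\mathcal F}(d)>M+k$. For $k=\lceil4M\sqrt{\log\log M}/\log^{3/2}M\rceil$, Theorem \ref{thm:forestUB} gives $\ell_{\mathcal F}(d)\le M+k$. This proves (\ref{eqn:gap}). By (\ref{eqn:gap}) and Corollary \ref{cor:star}, all four parameters equal $M+o(\log d/(\log\log d)^2)$, so they also have the form (\ref{eqn:three}).
\end{proof}

\section{Conclusion}
Corollary \ref{cor:star} determines $m_{\mathcal S}(d)$ and $\ell_{\mathcal S}(d)$ for almost all $d$. For arbitrary forests, our results are less precise. If $D(m)$ denotes the least maximum degree of $m$ forests with no cooperative coloring, then Theorems \ref{thm:forestLB} and \ref{thm:forestUB} show that for large $m$,
\[\frac{cm}{\log^2m}\le\log\frac{f(m)}{D(m)}\le3m\sqrt{\frac{\log\log m}{\log m}}.\]
Thus $D(m)^{1/m}=(1+o(1))\frac m{e\log m}$, and star forests are not extremal. We have not determined the order of the difference $m_{\mathcal F}(d)-m_{\mathcal S}(d)$, for which the two bounds in (\ref{eqn:gap}) differ by a factor of $(\log\log d)^{3/2+o(1)}$. We also do not know whether $\ell_{\mathcal F}(d)-m_{\mathcal F}(d)$ is bounded, as the corresponding difference for star forests is.

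\end{document}
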